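\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\QG}{\mathsf{QG}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\SO}{SO}
\title{On the Hadwiger--Nelson problem over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The quadratic graph of a form $Q$ joins two vectors $v,w$ when $Q(v-w)=1$. Bardestani and Mallahi-Karai proved that, over a local field of characteristic zero, its Borel chromatic number is finite exactly when $Q$ is anisotropic. We decide the finiteness of the ordinary chromatic number for all binary forms over all fields of characteristic not $2$. The answer is in terms of orderings and valuations, and it shows that anisotropy is not sufficient. We also settle the problem for forms in at least five variables that come from a number field. In particular, for $n\ge5$ and an infinite field $F$ of characteristic not $2$, the unit-distance graph of $F^n$ has finite chromatic number if and only if $F$ is formally real. The proofs rest on a rigidity theorem for measures invariant under the rotations of a binary form.
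\end{abstract}

\section{Introduction}

How many colors are needed to color $\RR^n$ if points at distance one must receive different colors? This is the Hadwiger--Nelson problem, and it makes sense over any field. Throughout, fields have characteristic different from $2$ (residue fields may have any characteristic), and quadratic forms are non-degenerate. For a form $Q$ on a finite-dimensional $F$-vector space $V$, the \emph{quadratic graph} $\QG_Q$ is the Cayley graph of $V$ with respect to the sphere $\{v:Q(v)=1\}$. We write $\chi(F^n)$ for its chromatic number when $Q=x_1^2+\dots+x_n^2$.

In this generality, the first question is whether finitely many colors suffice. Bardestani and Mallahi-Karai~\cite{BM} showed that if $F$ is a local field of characteristic zero and $\dim V\ge2$, then the \emph{Borel} chromatic number of $\QG_Q$ is finite if and only if $Q$ is anisotropic. Davies~\cite{D1} deduced from a theorem of Graham that $x^2-y^2$ has infinite chromatic number over $\QQ$. This removes the measurability assumption and disposes of isotropic forms in characteristic zero. More recently, measurability has been removed from lower bounds in Euclidean spaces by Davies~\cite{D2} and by OpenAI~\cite{OA}, who proved that $\chi(\RR^2)\ge6$.

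Anisotropic forms over general fields are not covered by these results. Two ways of coloring their graphs are known: one can use an ordering of the field, or one can reduce modulo a valuation, as in the work of Woodall~\cite{Wo} and Madore~\cite{Ma}. Our main theorem says that in dimension two there is no other reason for finiteness. Note that a binary form whose graph has an edge is equivalent to some $x^2-dy^2$.

\begin{theorem}\label{main}
Let $F$ be an infinite field, let $d\in F^\times$, and let $Q=x^2-dy^2$. Then $\chi(\QG_Q)$ is finite if and only if $d$ is not a square in $F$ and at least one of the following holds.
\begin{itemize}
\item[(a)] The element $d$ is negative in some ordering of $F$.
\item[(b)] Some valuation ring of $F$ has a unique extension to $F(\sqrt d)$, and the extension $\kappa'/\kappa$ of residue fields either is an extension of finite fields or is purely inseparable (possibly trivial).
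\end{itemize}
\end{theorem}

Valuations may have any rank. In residue characteristic different from $2$, condition (b) says that either the value of $d$ is not divisible by $2$, or $\kappa$ is finite and $d$ is a square times a unit with non-square residue. The method also gives a complete answer in higher dimensions for forms with algebraic coefficients.

\begin{theorem}\label{five}
Let $Q$ be a form in $n\ge5$ variables over a number field $K$ which represents $1$, and let $F$ be any field containing $K$. The quadratic graph of $Q$ over $F$ has finite chromatic number if and only if $Q$ is positive definite in some ordering of $F$.
\end{theorem}

The first part of the next corollary contains the theorem of~\cite{BM}. The other parts show that its dichotomy fails over general fields.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Over any local field, a form in at least two variables has finite chromatic number, or finite Borel chromatic number, if and only if it is anisotropic.
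\item[(ii)] Let $F$ be infinite and $n\ge5$. Then $\chi(F^n)<\infty$ if and only if $F$ is formally real. If $F$ contains the real algebraic numbers, this holds for all $n\ge2$.
\item[(iii)] The form $x^2+y^2$ over the function field of the real conic $s^2+t^2=-1$, and the form $x^2-sy^2$ over the function field of the curve $t^2=s^3-s$ over $\overline{\FF}_p$ ($p$ odd), are anisotropic and have infinite chromatic number.
\end{itemize}
\end{corollary}

\begin{proof}
An isotropic form contains $x^2-y^2$, so over an infinite field it has infinite chromatic number. Together with the Borel coloring in~\cite[\S3.3]{BM}, which works over every local field, this gives (i). It also gives the first claim of (ii) in positive characteristic. In characteristic zero that claim is Theorem~\ref{five}.

Suppose that $F$ contains the real algebraic numbers but not $i=\sqrt{-1}$. We check that (b) fails for $d=-1$. In residue characteristic zero, $\kappa$ is infinite and conjugation moves the residue of $i$. In residue characteristic $p$, the conjugate elements $(1\pm i\sqrt{8p-1})/2$ have sum $1$ and product $2p$. Exactly one of them is therefore a unit, and the extension is not unique. This proves (ii) and the first example in (iii).

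In the second example, $s$ is a non-square with even order at every point of the curve. Hence every non-trivial valuation ring has two extensions.
\end{proof}

The range $n\ge5$ in (ii) is optimal: $\QQ_2$ is not formally real, but $\chi(\QQ_2^4)<\infty$ by (i).

Here is an outline of the proof. A finite coloring produces a rotation-invariant measure on a compact group of characters, with a negative Fourier coefficient on the unit circle. We show that there is no such measure unless (a) or (b) holds. The closest earlier result is the rigidity theorem of~\cite{OA} for $x^2+y^2$ over the real algebraic numbers. From that paper we take the plan of following the difference of two conditionally independent characters up to a relatively weakly mixing extension, and the idea of exploiting identities between sums of unit vectors. The proof in~\cite{OA} uses the Euclidean topology and the divisibility of the rotation group, neither of which is available here, and we do not use its results.

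Our main tool is that a Laurent polynomial $a(u)$ and its conjugate have the same length whenever the variables $u$ are unit vectors. Thus $ab$ and $\bar ab$ have the same length although their coefficients are quite different, as in the theory of homometric sets~\cite{RS}. We apply this to measures near the point mass at zero, to measures whose limit has an atom, and to relatively weakly mixing extensions. A maximality argument, modeled on the sated extensions of Austin~\cite{Au}, reduces the general case to these three.

We have not been able to treat all forms in all dimensions. The following question remains open even for sums of three or four squares.

\begin{question}
Let $Q$ represent $1$ and have finite chromatic number. Suppose that $Q$ is not positive definite in any ordering. Must there be a valuation ring $(\mathcal O,\mathfrak m)$ of $F$ such that $Q$ is anisotropic over the henselization and the unit sphere has finite image in $\{v:Q(v)\in\mathcal O\}/\{v:Q(v)\in\mathfrak m\}$?
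\end{question}

Section~\ref{prel} collects the algebraic and ergodic preliminaries. Theorem~\ref{main} is proved in Section~\ref{proof}, and Theorem~\ref{five} in Section~\ref{appl}.

\section{Preliminaries}\label{prel}

We refer to~\cite{EP} for standard facts on valuations and orderings, and to~\cite{Fu} for ergodic theory.

\subsection{The unit circle and its ring}

Let $F$ be infinite and let $L=F[X]/(X^2-d)=F[\theta]$, with the conjugation $\bar\theta=-\theta$. Either $L$ is a field, or $L=F\times F$ and conjugation exchanges the factors. The graph of $x^2-dy^2$ is $\Cay(L,T)$, where
\[T=\{t\in L:t\bar t=1\}.\]
The group $T$ is infinite, since it contains $(a+\theta)/(a-\theta)$ for all $a\in F$ with $a^2\ne d$. Let $M$ be the ring of finite sums of elements of $T$. For $N\ge1$, put $T_N=\{t^N:t\in T\}$, and let $J_N$ be the ideal of $M$ generated by the elements $t^N-1$, $t\in T$.

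\begin{lemma}\label{val}
Let $\mathfrak p$ be a prime ideal of $M$. If $L=F\times F$, then $M/\mathfrak p\cong F$, with $T$ mapping onto $F^\times$. If $L$ is a field, there is a valuation ring $\mathcal O\supseteq M$ of $L$ whose maximal ideal meets $M$ in $\mathfrak p$, and $\mathcal O$ is the unique extension of $\mathcal O\cap F$. Moreover, one of the following holds for the residue fields:
\begin{itemize}
\item[(1)] $\kappa'/\kappa$ is purely inseparable, and $T$ maps into $\{\pm1\}$;
\item[(2)] $\kappa'/\kappa$ is Galois of degree two, and the image of $T$ contains $z/\bar z$ for all $z\in\kappa'^\times$.
\end{itemize}
\end{lemma}

\begin{proof}
In the split case both projections $M\to F$ are onto. Their kernels have product zero, so $\mathfrak p$ is one of them.

In the other case $\mathcal O$ exists by Chevalley's extension theorem. Since $z/\bar z\in T\subseteq\mathcal O^\times$ for all $z\in L^\times$, the ring $\mathcal O$ is stable under conjugation, which means that it is the unique extension. Each $z\in\mathcal O$ is a root of $(X-z)(X-\bar z)$, whose coefficients lie in $\mathcal O\cap F$. So (1) holds if conjugation acts trivially on $\kappa'$. Otherwise (2) holds, because $[\kappa':\kappa]\le2$.
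\end{proof}

We shall work under two hypotheses:
\begin{itemize}
\item[(H1)] $d$ is a sum of squares in $F$;
\item[(H2)] each ideal $J_N$ contains $n\cdot1$ for some integer $n\ge1$.
\end{itemize}
By Artin's theorem, (H1) is equivalent to the failure of (a).

\begin{lemma}\label{noquad}
Assume \textup{(H1)} and \textup{(H2)}. If $g:M\to[0,\infty)$ is $T$-invariant and satisfies the parallelogram law $g(x+y)+g(x-y)=2g(x)+2g(y)$, then $g=0$.
\end{lemma}

\begin{proof}
Suppose not. Polarizing $g$ gives a positive semidefinite Hermitian form on $M\otimes_\ZZ\CC$, and hence a non-zero Hilbert space. On it, $T$ acts by unitary operators and $M$ by finite sums of these. A character of the commutative $C^*$-algebra that they generate gives a ring homomorphism $h:M\to\CC$ with $|h|=1$ on $T$. In particular $h$ commutes with conjugation.

Apply Lemma~\ref{val} to $\ker h$. The split case would give $|h(2)|=1$, which is false. Case (1) would give $h(J_2)=0$, contrary to (H2). So (2) holds, in residue characteristic zero. The value groups of $F$ and $L$ then agree, and after scaling by $F^\times$ we may assume that $\theta$ is a unit. The fraction field of $M/\ker h$ contains $(a+\theta)/(a-\theta)$, and hence $a/\theta$, for every $a\in\kappa$. It is therefore $\kappa'$. Thus $h$ extends to an embedding of $\kappa'$ in $\CC$ that sends $\kappa$ into $\RR$ and $\theta$ into $i\RR$. This orders $\kappa$ so that the residue of $d$ is negative. By the Baer--Krull theorem, $F$ has an ordering in which units have the signs of their residues. This contradicts (H1).
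\end{proof}

\subsection{Colorings and invariant measures}

We use the following form of the spectral bound; compare~\cite{BDOV}.

\begin{lemma}\label{spec}
If a Cayley graph $\Cay(V,S)$ of an abelian group has finite chromatic number, then there are $\eps>0$ and a positive definite function $\varphi$ on $V$ with $\varphi(0)=1$ and $\varphi=-\eps$ on $S$.
\end{lemma}

\begin{proof}
Take a proper coloring $c$ whose colors are the unit vectors pointing to the vertices of a regular simplex centered at $0$. Let $\varphi(v)$ be the value of an invariant mean on $x\mapsto\langle c(x),c(x+v)\rangle$.
\end{proof}

In all measure-theoretic statements, $F$ is countable. Fix an invariant mean $\Av$ on $T$, and use its iterates on the Cartesian powers $T^k$. By the mean ergodic theorem, the weak mean of a unitary representation is the projection onto the invariant vectors.

The compact dual $\widehat M$ of the additive group of $M$ is written additively. It is an $M$-module under $(a\psi)(z)=\psi(az)$. Measures are Borel probability measures, and their convergence is weak convergence. For a measure $\sigma$ on $\widehat M$, let $a\sigma$ be its image under $\psi\mapsto a\psi$, and put
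\[\widehat\sigma(z)=\int\psi(z)\,d\sigma,\qquad
\ell_\sigma(z)=1-\operatorname{Re}\widehat\sigma(z)=\frac12\int|\psi(z)-1|^2\,d\sigma.\]
The function $\sqrt{\ell_\sigma}$ is even and subadditive. If $\sigma$ is $T$-invariant, then $\widehat\sigma$ is real, since $-1\in T$, and
\begin{equation}\label{length}
\ell_\sigma(z)\le C_z\,\ell_\sigma(1)
\end{equation}
with $C_z$ independent of $\sigma$. In particular, $\ell_\sigma(1)=0$ then forces $\sigma=\delta_0$. ``Ergodic'' will always mean invariant and ergodic under $T$.

For a Laurent polynomial $a$ over $M$, define $\bar a$ by conjugating the coefficients and inverting the variables. Suppose that some coefficient of $a$ is $\pm1$. Since $T$ embeds in each field factor of $L$, induction on the number of variables shows that $a(u)\in L^\times$ for all $u\in T^k$ outside a set of mean zero. For these $u$,
\begin{equation}\label{flip}
\bar a(u)/a(u)\in T.
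\end{equation}

\subsection{Relative weak mixing}

Let $T$ act by measure-preserving maps on a standard probability space $\Omega$, and let $\Y$ be an invariant $\sigma$-algebra. We call $\Omega$ \emph{totally weakly mixing over $\Y$} if
\begin{equation}\label{wm}
\Av_u\big\|\EE\big((f\circ u^N)\,f'\mid\Y\big)\big\|_2=0
\end{equation}
for all $N\ge1$ and all bounded $f,f'$ with $\EE(f\mid\Y)=0$. For given $f$ and $N$, condition \eqref{wm} holds for all $f'$ exactly when $f\otimes\bar f$ is orthogonal to the $T_N$-invariant functions on the relative square $\Omega\times_\Y\Omega$. The property passes to the relative square, as one checks on tensor products. The next lemma is a variant of Furstenberg's theorem on weak mixing of all orders.

\begin{lemma}\label{prod}
If $\Omega$ is totally weakly mixing over $\Y$, the exponents $\gamma_0,\dots,\gamma_r\in\ZZ^2$ are distinct, and $f_0,\dots,f_r$ are bounded, then
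\[\Av_{u\in T^2}\Big\|\EE\Big(\prod_if_i\circ u^{\gamma_i}\Bigm|\Y\Big)-\prod_i\EE(f_i\mid\Y)\circ u^{\gamma_i}\Big\|_2=0.\]
\end{lemma}

\begin{proof}
We first show by induction on $r$ that the integrals of the two terms have the same mean. This is clear for $r=0$. For $r\ge1$ we may assume, by multilinearity, relabeling and translation, that $\EE(f_r\mid\Y)=0$ and $\gamma_0=0$. Put $v(u)=\prod_{i\ge1}f_i\circ u^{\gamma_i}$ and $c(h)=\Av_u\langle v(hu),v(u)\rangle$. The induction hypothesis gives
\[|c(h)|^2\le C\big\|\EE((f_r\circ h^{\gamma_r})\bar f_r\mid\Y)\big\|_2^2
=C\big\langle(f_r\otimes\bar f_r)\circ h^{\gamma_r},f_r\otimes\bar f_r\big\rangle.\]
The image of $h\mapsto h^{\gamma_r}$ is some $T_N$. Hence the average of $|c(h/h')|$ over $h,h'$ in a F{\o}lner set tends to zero. By van der Corput's inequality this average bounds $\|\Av_uv(u)\|_2^2$, which completes the induction. Applying the result to the functions $f_i\otimes\bar f_i$ on the relative square proves the lemma when some $\EE(f_i\mid\Y)$ vanishes. The general case follows by multilinearity.
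\end{proof}

We also need Furstenberg's multiple recurrence theorem~\cite{Fu}: if $S$ preserves a probability measure, $E$ is measurable and $m\ge1$, then for almost every $x\in E$ there is $h\ge1$ with $S^hx,\dots,S^{mh}x\in E$.

\section{Proof of the main theorem}\label{proof}

Most of this section is devoted to the following rigidity theorem.

\begin{theorem}\label{rigid}
Let $F$ be countably infinite, and assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $m\ge1$ such that every ergodic measure $\sigma$ on $\widehat M$ with $|\widehat\sigma(1)|\ge\eps$ satisfies $\sigma\{\psi:\psi(m)=1\}\ge1-\eps$.
\item[(ii)] If $J_N=M$ for all $N$, then $\delta_0$ is the only ergodic measure $\sigma$ on $\widehat M$ with $\widehat\sigma(1)\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{rigid}]
The upper bounds follow the arguments of~\cite{Ma}. Under (a), the form becomes $x^2+y^2$ over a real closure. By Tarski's transfer principle, every finite subgraph then maps to the unit-distance graph of $\RR^2$. The de Bruijn--Erd\H os theorem gives $\chi(\QG_Q)\le7$.

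Under (b), the extended valuation ring $\mathcal O$ is stable under conjugation, so $T\subseteq\mathcal O^\times$. The image $T'$ of $T$ in $\kappa'$ is finite: either $\kappa'$ is finite, or conjugation is trivial on $\kappa'$ and $T'\subseteq\{\pm1\}$. Every edge lies in a coset of $\mathcal O$, and each coset maps homomorphically to the loopless graph $\Cay(\kappa',T')$. So $|T'|+1$ colors suffice.

Now suppose that $d$ is a square, or that (a) and (b) both fail. Then (H1) holds. If some $J_N$ were contained in a prime ideal $\mathfrak p$, then $T$ would have finite image in $M/\mathfrak p$. By Lemma~\ref{val}, this is impossible in the split case. If $L$ is a field it implies (b), because in case (2) the group $\kappa'^\times/\kappa^\times$ is finite only if $\kappa$ is. Hence $J_N=M$ for all $N$.

These equalities and (H1) are witnessed by countably many elements. Passing to a subfield, we may therefore assume that $F$ is countable. If $\chi(\QG_Q)$ were finite, take $\varphi$ as in Lemma~\ref{spec}. By Bochner's theorem, $z\mapsto\Av_t\varphi(tz)$ is the Fourier transform of a $T$-invariant measure on $\widehat M$. Some ergodic component $\sigma$ has $\widehat\sigma(1)<0$, contrary to Theorem~\ref{rigid}(ii).
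\end{proof}

For the rest of the section, the hypotheses of Theorem~\ref{rigid} are in force.

\subsection{The case of measures close to a point mass}

\begin{proposition}\label{gap}
For every $z_0\in J_2$ there is $\eta>0$ such that every ergodic measure $\sigma$ with $\ell_\sigma(1)<\eta$ satisfies $\ell_\sigma(z_0)\le\frac12\ell_\sigma(1)$.
\end{proposition}

\begin{proof}
Otherwise there are ergodic $\sigma_j$ with $\eta_j=\ell_{\sigma_j}(1)\to0$ and $\ell_{\sigma_j}(z_0)>\eta_j/2>0$. By \eqref{length}, we may pass to a subsequence along which
\[\Lambda(P)=\lim_j\eta_j^{-1}\Av_u\ell_{\sigma_j}(P(u))\]
exists for every Laurent polynomial $P$ over $M$. The function $\sqrt\Lambda$ is subadditive, and it is invariant under multiplication by monomials and by elements of $T$. We shall show that $\Lambda$ vanishes on $J_2$, contradicting $\Lambda(z_0)\ge\frac12$.

\emph{Step 1: growth.} For $z\in M$, the limit $g(z)=\lim_n\Lambda(nz)/n^2$ exists by subadditivity. The inequality $1-\cos\alpha\cos\beta\le(1-\cos\alpha)+(1-\cos\beta)$ gives $g(x+y)+g(x-y)\le2g(x)+2g(y)$. Applying this to $x+y$ and $x-y$, and using $g(2z)=4g(z)$, gives the reverse inequality. So $g=0$ by Lemma~\ref{noquad}, and $\Lambda(n)=o(n^2)$.

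For complex numbers $\zeta_1,\dots,\zeta_k$ of modulus one and $s=\lceil\sqrt k\rceil$, we have
\[\Big|\prod_i\zeta_i-1\Big|^2\le\sum_i\min(4,k|\zeta_i-1|^2)\le\frac Cs\sum_i\sum_{n=1}^s|\zeta_i^n-1|^2\]
with an absolute constant $C$. Consequently, uniformly in $x_i\in\{\pm1\}$,
\begin{equation}\label{growth}
\Lambda\Big(\sum_{i=1}^kx_iu_i^2\Big)\le Ck\max_{n\le s}\Lambda(n)=o(k^2).
\end{equation}

\emph{Step 2: additivity.} Suppose that $P=\sum_iP_i$, and that any two exponents occurring in different $P_i$ differ by a primitive integer vector. We claim that $\Lambda(P)=\sum_i\Lambda(P_i)$.

For each term $zu^\gamma$ of $P$, write $\psi(zu^\gamma)=1+f_\gamma$. Then $\psi(P(u))-1-\sum_i(\psi(P_i(u))-1)$ is a sum of products of the $f_\gamma$, each containing two factors $f_\gamma,f_{\gamma'}$ from different $P_i$. The map $u\mapsto u^{\gamma-\gamma'}$ is onto $T$. By ergodicity, $f_\gamma$ and $f_{\gamma'}$ are therefore independent with respect to $\Av_u\int d\sigma_j$. Each $f_\gamma$ has mean $O(\eta_j)$ and mean square $O(\eta_j)$. So a product of two factors contributes $O(\eta_j^2)$. A longer product contributes $O(\|f_\gamma f_{\gamma'}\|_2\|f_{\gamma''}\|_2)=O(\eta_j^{3/2})$. The claim follows.

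\emph{Step 3: conjugation.} Let $a=\sum_{i\le k}u_i$ and $b=\sum_{i\le k}x_iu_i$ with $x_i=\pm1$. Then
\[ab=\sum_ix_iu_i^2+\sum_{i<j}(x_i+x_j)u_iu_j,\qquad
\bar ab=\sum_ix_i+\sum_{i<j}\Big(x_i\frac{u_i}{u_j}+x_j\frac{u_j}{u_i}\Big).\]
Step 2 applies to both expressions, with the first sum as one piece and one further piece for each pair $i<j$. By \eqref{flip}, $\Lambda(ab)=\Lambda(\bar ab)$. By the mean ergodic theorem, the value of $\Lambda$ on the last bracket is $\Lambda(x_i+x_ju^2)$. Hence, by Step 1,
\[\sum_{i<j}\big(\Lambda(x_i+x_ju^2)-\Lambda(x_i+x_j)\big)=\Lambda\Big(\sum_ix_iu_i^2\Big)-\Lambda\Big(\sum_ix_i\Big)=o(k^2).\]
Taking all signs equal and letting $k\to\infty$ shows that the terms with $x_i=x_j$ vanish. Taking half of the signs negative then gives $\Lambda(1-u^2)=0$.

For $t\in T$ we have $1-t^2=(1-u^2)-t^2(1-(u/t)^2)$, so the invariance of the mean gives $\Lambda(1-t^2)=0$. The zeros of $\Lambda$ in $M$ form an ideal, which thus contains $J_2$.
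\end{proof}

\subsection{The case of measures whose limit has an atom}

We treat two settings at once:
\begin{itemize}
\item[(I)] $R=M$, and $D$ is the set of positive integers;
\item[(II)] $J_N=M$ for all $N$, $R=M/pM$ for a prime $p$, and $D=\{1\}$.
\end{itemize}
In both, $\widehat R\subseteq\widehat M$ and every $J_N$ meets $D$. Let $R_q$ be the subring of $R$ generated by the image of $T_q$. Then
\begin{equation}\label{inf}
T_q\text{ has infinite image in every residue field of }D^{-1}R_q.
\end{equation}
Indeed, $R$ is integral over $R_q$. If the image had finite order $N$, lying over would give a prime ideal of $D^{-1}R$ containing the image of $J_{qN}$, which is impossible.

Fix $n_0\in D\cap J_2$, with $n_0=1$ in setting (II). Let $\eta$ be given by Proposition~\ref{gap} for $z_0=n_0$.

\begin{definition}
For $n\in D$, a $T$-invariant measure $\tau$ on $\widehat R$ is \emph{$n$-small} if some $T$-invariant measure $\tau'\ll\tau$ has $\ell_{\tau'}(n)<\eta$. A measure $\sigma$ on $\widehat R$ is \emph{degenerate} if the closure of $\{n\sigma:n\in D\}$ contains a measure with an atom at $0$.
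\end{definition}

If $n'\tau$ is $n$-small, then $\tau$ is $nn'$-small. If $\tau$ is $n$-small, then a set of positive measure of its ergodic components $\sigma$ satisfy $\ell_\sigma(n)<\eta$. Applying Proposition~\ref{gap} repeatedly to these gives
\begin{equation}\label{decay}
\ell_\sigma(nn_0^i)\le2^{-i}\eta\qquad(i\ge0).
\end{equation}
By \eqref{length}, every $n$-small measure is therefore degenerate. Our aim is the following strong converse.

\begin{proposition}\label{stable}
Let $\tau_j$ be $T$-invariant measures on $\widehat R$, and let $\sigma_j\ll\tau_j$ be $T_N$-invariant, with $N$ fixed. If $\sigma_j$ converges to a degenerate measure, then there is $n\in D$ such that infinitely many $\tau_j$ are $n$-small.
\end{proposition}

The proof needs two lemmas.

\begin{lemma}\label{array}
Let $\sigma_j$ be $T_N$-invariant measures on $\widehat R$ converging to $\sigma$, and suppose that the annihilator $R_q^\perp$ has positive $\sigma$-measure for some $q$. For every $\eps>0$ there is $n\in D$ such that, for infinitely many $j$, some $T_{N^2}$-invariant measure $\sigma_j'\ll\sigma_j$ has $\ell_{\sigma_j'}(n)<\eps$.
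\end{lemma}

\begin{proof}
Write $B=R_q$. Define measures $\rho_j$ on $\widehat B^{\ZZ}$ by
\[\int f\,d\rho_j=\Av_v\int f\big(((v^{Ni}\psi)|_B)_{i\in\ZZ}\big)\,d\sigma_j(\psi)\]
for continuous $f$, and pass to a subsequence with $\rho_j\to\rho$. A random sequence $\xi=(\xi_i)$ with law $\rho$ is stationary, and $\rho(\xi_0=0)>0$. For $P=\sum_iP_iu^i\in B[u]$, put $P\xi=\sum_iP_i\xi_i$. By \eqref{flip}, $(u-\bar r)/(1-ru)\in T$ for all but finitely many $u\in T$. Since $\sigma_j$ is $T_N$-invariant,
\begin{equation}\label{law}
((1-ru)^Nb)\,\xi\quad\text{and}\quad((u-\bar r)^Nb)\,\xi\quad\text{have the same law}
\end{equation}
for all $r\in B$ and $b\in B[u]$.

For $C\subseteq\ZZ$, let $E_C$ be the event that $\xi_i=0$ in $D^{-1}\widehat B$ for all $i\in C$. We claim that
\begin{equation}\label{spread}
\rho(E_{\{0\}}\setminus E_{\{N\}})=0.
\end{equation}
Let $m_1,\dots,m_N$ be positive integers with distinct subset sums, and let $C$ be the set of these sums. Applying Poincar\'e recurrence $N$ times shows that almost every point of $E_{\{0\}}$ lies in some such $E_C$. So it suffices to prove that $\rho(E_C)\le\rho(E_{C\cup\{N\}})$.

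Take $b=\prod_{l=1}^N(1+ru+\dots+(ru)^{m_l-1})$. Then $(1-ru)^Nb=\prod_l(1-(ru)^{m_l})$ is supported on $C$. Write
\[(u-\bar r)^Nb=\sum_ic_i(r,\bar r)u^i.\]
The integer polynomial $c_i$ is homogeneous of degree $i-N$ if $r$ has degree $1$ and $\bar r$ has degree $-1$. Its coefficients have greatest common divisor one for $i\in C\cup\{N\}$, because $c_N(0,0)=1$ and $c_i(r,r^{-1})=\pm r^{i-N}$ for $i\in C$. Substitute $r=s+t$ and $\bar r=s^{-1}+t^{-1}$. These are algebraically independent over every field, so the greatest common divisors are still one. Hence the Laurent polynomial
\[\Pi_\xi(s,t)=\sum_ic_i(s+t,s^{-1}+t^{-1})\,\xi_i,\]
with coefficients in $D^{-1}\widehat B$, is the zero polynomial only if $\xi\in E_{C\cup\{N\}}$.

Suppose that $\Pi_\xi$ is not the zero polynomial. Its coefficients generate a non-zero finitely generated $D^{-1}B$-module. This module maps onto a residue field, over which $\Pi_\xi$ is still non-zero. Choose $s,t$ independently and uniformly from the sets of a F{\o}lner sequence of $T_q$. By \eqref{inf}, the largest probability of any one residue tends to zero. The probability that $\Pi_\xi(s,t)=0$ therefore tends to zero.

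On the other hand, \eqref{law} gives $\rho(E_C)\le\rho\{\Pi_\xi(s,t)=0\}$ for all $s,t\in T_q$. Averaging over $s,t$ and using dominated convergence proves \eqref{spread}.

By \eqref{spread}, there is $n\in D$ such that $f(\psi)=1-\operatorname{Re}\psi(n)$ satisfies
\[\int h(\xi_0)f(\xi_N)\,d\rho<\eps\int h(\xi_0)\,d\rho\]
when $h$ is the indicator of $0$. The same then holds for some continuous $h\ge0$, and with $\rho_j$ in place of $\rho$ for all large $j$. Let $\mathcal I$ be the $\sigma$-algebra of $T_{N^2}$-invariant sets. By the mean ergodic theorem, the inequality reads $\int h\,\EE(f\mid\mathcal I)\,d\sigma_j<\eps\int h\,d\sigma_j$. So the set $\{\EE(f\mid\mathcal I)<\eps\}$ has positive measure, and we obtain $\sigma_j'$ by conditioning $\sigma_j$ on it.
\end{proof}

\begin{lemma}\label{compare}
Let $N$ be invertible in $D^{-1}R$. There are $n'\in D$ and $\eps>0$ with the following property. If $\tau$ is a $T$-invariant measure on $\widehat R$, and $\sigma\ll\tau$ is $T_N$-invariant with $\ell_\sigma(n)<\eps$ for some $n\in D$, then $\tau$ is $nn'$-small.
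\end{lemma}

\begin{proof}
We may assume that $N\ge2$. Let $\mathfrak c$ consist of those $c\in R_N$ for which, apart from finitely many $t\in T$, the element $ct$ is a sum of a bounded number of elements of $\pm T_N$. This is an ideal of $R_N$. Fix $s\in T_N$ and put $r=1+s$. For all but finitely many $t$,
\[P(t):=(t-\bar r)^N\big(1+rt+\dots+(rt)^{N-1}\big)^N=\Big(\frac{t-\bar r}{1-rt}\Big)^N(1-r^Nt^N)^N.\]
By \eqref{flip}, the right side expands into a bounded number of elements of $\pm T_N$. Write $P(t)=\sum_{j=0}^{N^2}c_jt^j$ and apply Cramer's rule to the values $P(s^it)$, $0\le i\le N^2$. We find that $\mathfrak c$ contains
\[c_1\prod_{0\le i<j\le N^2}(s^j-s^i),\qquad\text{where }c_1=\pm N(1+s^{-1})^{N-1}(1+s+s^{-1}).\]
By \eqref{inf}, no maximal ideal of $D^{-1}R_N$ contains this element for every $s$. So $\mathfrak c$ contains some $n'\in D$.

It follows that $\ell_\sigma(nn't)\le C\ell_\sigma(n)$ for all but finitely many $t$, with $C$ independent of $\sigma$ and $n$. Let $\tau'$ be the measure whose density with respect to $\tau$ is the conditional expectation of $d\sigma/d\tau$ on the $T$-invariant sets. Then $\ell_{\tau'}(nn')=\Av_t\ell_\sigma(nn't)$, so $\eps=\eta/C$ works.
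\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Suppose first that the limit $\sigma$ has an atom at $0$. In setting (I), combine Lemma~\ref{array} for $q=1$ with Lemma~\ref{compare} for $N^2$.

In setting (II), write $N^2=qN'$, where $q$ is a power of $p$ and $p\nmid N'$. The Frobenius map $z\mapsto z^q$ of $R$ has image $R_q$. Its dual $\pi:\widehat R\to\widehat R$ has kernel $R_q^\perp$, and satisfies $\pi(t^q\psi)=t\,\pi\psi$ and $(\pi\psi)(1)=\psi(1)$. Take the measures $\sigma_j'$ from Lemma~\ref{array}, with $\eps$ given by Lemma~\ref{compare} for $N'$. Then $\pi\sigma_j'$ is $T_{N'}$-invariant, $\pi\tau_j$ is $T$-invariant, and $\pi\sigma_j'\ll\pi\tau_j$. So $\pi\tau_j$ is $1$-small, and hence has an atom at $0$. This means that $\tau_j(R_q^\perp)>0$. Lemma~\ref{array}, applied with $N=1$ to the constant sequence $\tau_j$, now shows that $\tau_j$ is $1$-small.

In general, choose $n_i\in D$ such that $n_i\sigma$ converges to a measure with an atom at $0$. If the conclusion failed, we could choose $j_i$ so large that $n_i\sigma_{j_i}$ has the same limit and $\tau_{j_i}$ is not $n$-small for any $n\le in_i$. This contradicts the first case, applied to $n_i\sigma_{j_i}\ll n_i\tau_{j_i}$.
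\end{proof}

\subsection{The case of weakly mixing extensions}

Let $T$ act on a standard probability space $\Omega$, let $\psi:\Omega\to\widehat M$ be equivariant, and let $\Y$ be an invariant $\sigma$-algebra. We write $e_z$ for the function $\psi(z)$ on $\Omega$, so that $e_{tz}=e_z\circ t$.

\begin{proposition}\label{mixing}
Suppose that $\Omega$ is totally weakly mixing over $\Y$. Then, almost everywhere on the set where $\EE(e_1\mid\Y)\ne0$, the conditional law of $\psi$ given $\Y$ is a point mass.
\end{proposition}

\begin{proof}
Put $\Phi_z=|\EE(e_z\mid\Y)|^2$. Consider arrays $f=(f_\gamma)$, indexed by the monomials $\gamma=u^iw^j$, of even functions $M\to[0,1]$ with value $1$ at $0$. They form a compact metrizable space. For $P=\sum_\gamma P_\gamma\gamma\in M[u^{\pm1},w^{\pm1}]$, put
\[f[P]=\prod_\gamma f_\gamma(P_\gamma).\]
Each $\omega\in\Omega$ and $(u,w)\in T^2$ give an array $f_\gamma(z)=\Phi_z(\gamma\omega)$. Let $\rho$ be its law, averaged over $(u,w)$ on continuous test functions. Then $\rho$ is stationary under $\ZZ^2$. By Lemma~\ref{prod}, the $L^1(\Omega)$-distance between $f[P]$ and $\Phi_{P(u,w)}$ has mean zero.

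Let $a\in\ZZ[u^{\pm1},w^{\pm1}]$ have a coefficient $\pm1$, and put $\beta=a(u,w)/\bar a(u,w)$, which lies in $T$ outside a set of mean zero. Then $\Phi_{ab}(\omega)=\Phi_{\bar ab}(\beta\omega)$ for every $b$. Consider the averaged joint law of the arrays at $\omega$ and at $\beta\omega$. It shows that, for $\rho$-almost every $f$ and every such $a$, there is an array $f'$ with
\begin{equation}\label{pex}
f[ab]=f'[\bar ab]\qquad\text{for all }b\in M[u^{\pm1},w^{\pm1}].
\end{equation}
We solve this functional equation, in the spirit of the Darmois--Skitovich theorem. Let $A_\gamma$ and $A'_\gamma$ be the supports of $f_\gamma$ and $f'_\gamma$.

\emph{Step 1: almost surely, each $A_\gamma$ is a subgroup.} For $a=1+U+W$ and $b=x+yU-yW$, we have
\begin{equation}\label{hex}
\begin{aligned}
ab&=x+(x+y)U+(x-y)W+yU^2-yW^2,\\
\bar ab&=x(1+U^{-1}+W^{-1})+y(U+UW^{-1})-y(W+WU^{-1}).
\end{aligned}
\end{equation}
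Suppose that $x,y\in A_1$ and $x+y\notin A_1$ with positive probability. By multiple recurrence, there is $h\ge1$ such that, with positive probability, this happens at all the positions $w^{jh}$, $0\le j\le6$. Take $U=w^h$ and $W=w^{3h}$; the monomials in each line of \eqref{hex} are then distinct. The values $f[ax]$, $f[ayU]$ and $f[-ayW]$ are positive, and hence so are $f'[\bar ax]$, $f'[\bar ayU]$ and $f'[-\bar ayW]$. Every term of $\bar ab$ occurs in one of these three polynomials. So $f[ab]=f'[\bar ab]>0$, and $x+y\in A_U$. This is a contradiction.

\emph{Step 2: almost surely, $A_\gamma$ does not depend on $\gamma$.} Let $m\ge2$ and $x\in A_1\cap A_{u^m}$. By multiple recurrence, there is almost surely an $h\ge1$ with $x\in A_{w^{jh}}$ for $0\le j\le m$. Put
\[r=1+w^h,\qquad a=r-u,\qquad b=x\sum_{j=0}^{m-1}r^{m-1-j}u^j.\]
Then $ab=x(r^m-u^m)$, so $f'[\bar ab]=f[ab]>0$ by Step 1. The coefficients of $u^{m-1}$ and $u^{m-2}$ in $\bar ab$ are $x(1+w^{-h})$ and $x(w^{-h}+1+w^h)$. Hence $x\in A'_\gamma$ for $\gamma=u^{m-1}$, $u^{m-1}w^{-h}$ and $u^{m-2}$. This says that $f'[\bar axu^{m-1}]>0$. By \eqref{pex}, $x\in A_{u^{m-1}}$.

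Now if $x\in A_\gamma$, then by Poincar\'e recurrence almost surely $x\in A_{\gamma u^{-m}}$ for some $m\ge2$. Therefore $x\in A_{\gamma u^{-1}}$. Stationarity gives $A_\gamma=A_{\gamma u^{-1}}$, and the same argument applies with $u$ and $w$ exchanged. Call the common group $A$.

\emph{Step 3: the values on $A$.} Take $a=1+u+w$. The functions $g_\gamma=-\log f_\gamma$ and $g'_\gamma=-\log f'_\gamma$ are finite on $A$, the latter by \eqref{pex} with $b=x\gamma$. For $x,y\in A$, put $\Delta_\gamma=g_\gamma(x+y)-g_\gamma(x)-g_\gamma(y)$, and define $\Delta'_\gamma$ in the same way.

Compare \eqref{pex} for $b=\gamma(x+yu)$ with \eqref{pex} for the two terms of $b$. The supports of $a\gamma$ and $a\gamma u$ meet only at $\gamma u$, and those of $\bar a\gamma$ and $\bar a\gamma u$ meet only at $\gamma$. Thus $\Delta_{\gamma u}=\Delta'_\gamma$. Using $\gamma(x+yw)$ and $\gamma(xu+yw)$ in the same way, we get
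\[\Delta_{\gamma u}=\Delta_{\gamma w}=\Delta_{\gamma uw}=\Delta'_\gamma.\]
So all the $\Delta_\gamma$ and $\Delta'_\gamma$ coincide. Taking $y=-x$ shows that all the $g_\gamma$ and $g'_\gamma$ agree on $A$ with a single function $g$. Now \eqref{hex}, with $U=u$ and $W=w$, gives $g(x+y)+g(x-y)=2g(x)+2g(y)$.

We have shown that $f_u=f_1$ almost surely. Hence $\Av_u\|\Phi_z\circ u-\Phi_z\|_1=0$, and each $\Phi_z$ is $T$-invariant. Moreover, $z\mapsto\Phi_z(\omega)$ has the same law as $f_1$. For almost every $\omega$, this function is therefore $T$-invariant, its support is a subgroup, and its negative logarithm satisfies the parallelogram law there. If $\Phi_1(\omega)>0$, the support is $M$, and Lemma~\ref{noquad} gives $\Phi_z(\omega)=1$ for all $z$. The conditional law is then a point mass.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{general}
Work in setting \textup{(I)} or \textup{(II)}. Let $\sigma$ be a $T$-invariant measure on $\widehat M$ with $\widehat\sigma(1)\ne0$, and let $k\ge1$ be an integer such that $k\sigma$ is supported on $\widehat R$. Then $k\sigma$ is degenerate.
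\end{proposition}

\begin{proof}
A \emph{model} is a triple $(\Omega,\psi,\Y)$ as in the preceding subsection, where $\psi$ has law $\sigma$. A \emph{refinement} is a model on an extension of $\Omega$, with the pulled-back $\psi$ and with a $\sigma$-algebra containing the pull-back of $\Y$. For any $\sigma$-algebra $\mathcal Z$, let $\tau_{\mathcal Z}$ be the law of $k(\psi-\psi')$, where $\psi$ and $\psi'$ are conditionally independent copies given $\mathcal Z$. This is a measure on $\widehat R$, with Fourier coefficients $\|\EE(e_{kz}\mid\mathcal Z)\|_2^2$. Call a model \emph{regular} if $\tau_\Y$ is not degenerate.

Regularity survives two operations. First, the inverse limit of a sequence of successive regular refinements is regular. Indeed, the measures $\tau_\Y$ converge by the martingale theorem, and Proposition~\ref{stable} applies.

Second, given a regular model and $N\ge1$, form $\Omega\times_\Y\Omega$, with $\psi$ read from the first coordinate. Let $\Y'$ be generated by the second coordinate and the $T_N$-invariant sets. We claim that this refinement is regular. Let $\mathcal Z_j\uparrow\Y'$ be generated by the second coordinate and finitely many $T_N$-invariant sets. Then $\tau_{\mathcal Z_j}$ is $T_N$-invariant and tends to $\tau_{\Y'}$. The conditional law of $\psi$ given the second coordinate is its conditional law given $\Y$. Conditioning further on a finite partition gives an absolutely continuous law. So $\tau_{\mathcal Z_j}\ll\tau_\Y$, and Proposition~\ref{stable} proves the claim.

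Suppose that a regular model exists. Enumerate $M$ as $z_1,z_2,\dots$, and define the energy of a model as $\sum_i2^{-i}\|\EE(e_{z_i}\mid\Y)\|_2^2$. Refinement does not decrease it. Choose successive regular refinements so that the $j$th has energy within $1/j$ of the supremum over all regular refinements of its predecessor. Their inverse limit $(\Omega,\psi,\Y)$ is regular, and no regular refinement of it has larger energy.

In particular, $f=e_z-\EE(e_z\mid\Y)$ satisfies $\EE(f\mid\Y')=0$ for every $z$ and $N$. Hence $f\otimes\bar f$ is orthogonal to the $T_N$-invariant functions, and $f$ satisfies \eqref{wm}. The characters span a dense subspace of $L^2(\sigma)$, and \eqref{wm} is preserved by $L^\infty(\Y)$-linear combinations and $L^2$-limits. So the factor generated by $\psi$ and $\Y$ is totally weakly mixing over $\Y$. Since $\widehat\sigma(1)\ne0$, Proposition~\ref{mixing} shows that $\tau_\Y$ has an atom at $0$. This contradicts regularity.

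Thus the model with trivial $\Y$ is not regular; that is, $k\sigma*k\sigma$ is degenerate. By compactness, there are $n_i\in D$ such that $n_ik\sigma\to\nu$ and $\nu*\nu$ has an atom. Then $\nu$ has an atom $\xi$. As $\nu$ is $T$-invariant, the orbit of $\xi$ is finite, so $J_N\xi=0$ for some $N$. For $n\in D\cap J_N$, the limit of $nn_ik\sigma$ has an atom at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
(i) Use setting (I) with $n_0\ge2$. There is $n_1$ such that every ergodic $\sigma$ with $|\widehat\sigma(1)|\ge\eps$ has $\ell_\sigma(n)<\eta$ for some $n\le n_1$. Otherwise a sequence of counterexamples, with $n_1\to\infty$, would have a limit point. This limit is degenerate by Proposition~\ref{general}, which contradicts Proposition~\ref{stable}.

There is $c>0$ such that every $\zeta\ne1$ of modulus one has $|\zeta^{n_0^i}-1|\ge c$ for some $i\ge0$. By \eqref{decay} and Markov's inequality,
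\[\sigma\{\psi(nn_0^j)\ne1\}\le\sum_{i\ge j}2c^{-2}2^{-i}\eta.\]
Choose $j$ so that the right side is at most $\eps$, and take $m=n_1!\,n_0^j$.

(ii) Take $n_0=1$, and let $\sigma$ be ergodic with $\widehat\sigma(1)\ne0$. In setting (I), Propositions~\ref{general} and~\ref{stable} show that $\sigma$ is $n$-small for some $n$. Then $n\sigma=\delta_0$ by \eqref{decay}. Choose the least $n\ge1$ with $n\sigma=\delta_0$. If $n=pk$ with $p$ prime, then $k\sigma$ is supported on the dual of $M/pM$. By Proposition~\ref{general} in setting (II), it has an atom at $0$. Ergodicity gives $k\sigma=\delta_0$, contrary to minimality. So $n=1$.
\end{proof}

\section{Application to forms in five or more variables}\label{appl}

Let $(V,Q)$ be a quadratic space of dimension at least five over a number field $K$. The planes in $V\otimes F$ may all have finite chromatic number because of valuations, so Theorem~\ref{main} does not apply directly. We use Theorem~\ref{rigid}(i) instead, and then move the plane by isometries that are large at the relevant primes.

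\begin{lemma}\label{escape}
Let $x_0\in V^2$ be a linearly independent pair, and let $m\ge1$. There are random elements $g_j\in\SO(V)$ such that, for every subgroup $H\subseteq V^2$,
\[\mathbb P(mg_jx_0\in H\text{ and }g_jx_0\notin H)\longrightarrow0.\]
\end{lemma}

\begin{proof}
For a prime $p\mid m$, put $K_p=K\otimes\QQ_p$, $V_p=V\otimes_\QQ\QQ_p$ and $G_p=\SO(V_p)$. Since $\dim V\ge5$, the form is isotropic over every field factor of $K_p$. Choose a hyperbolic pair $v_+,v_-\in V_p$. Let $a_j\in G_p$ multiply $v_\pm$ by $p^{\mp j}$ and fix their orthogonal complement, and let $\pi$ be the corresponding projection onto $K_pv_+$. Let $h,h'$ be independent Haar-random elements of a compact open subgroup of $G_p$. For a non-zero $\QQ_p$-linear functional $\lambda$ on $V_p^2$,
\[\lambda(ha_jh'x_0)=p^{-j}\lambda(h\pi h'x_0)+O(1).\]

By Witt's theorem, $G_p\pi G_p$ contains every map $v\mapsto\langle v,y\rangle y'$ with $y,y'$ isotropic and non-zero in each factor. These maps generate $\operatorname{End}_{K_p}(V_p)$ additively, and $\operatorname{End}_{K_p}(V_p)x_0=V_p^2$. So $\lambda(h\pi h'x_0)$ is a non-zero regular function on a connected algebraic group over $\QQ_p$. It is therefore almost surely non-zero.

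The group $\SO(V)$ is dense in $\prod_{p\mid m}G_p$, as one sees by approximating products of reflections. Choose $g_j\in\SO(V)$ measurably so that $g_jx_0-ha_jh'x_0$ stays bounded at every $p\mid m$. Then $|\lambda(g_jx_0)|_p\to\infty$ almost surely, for each such $p$ and each $\lambda\ne0$.

Now fix $H$, and suppose that $mx\in H$ and $x\notin H$ for some $x$. Then $V^2/H$ has $p$-torsion for some $p\mid m$, so $H\otimes\ZZ_p$ is a proper submodule of $V_p^2$. It either lies in a hyperplane or is open, and hence closed. In both cases, duality gives a functional $\lambda\ne0$ with $\lambda(H)\subseteq\ZZ_p$. Hence $\mathbb P(mg_jx_0\in H)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
If $Q$ is positive definite in some ordering of $F$, then its chromatic number is at most $\chi(\RR^n)<\infty$, by the argument used for condition (a).

Suppose that there is no such ordering, and fix $e\in V$ with $Q(e)=1$. At every real place of $K$ induced by an ordering of $F$, the space $e^\perp$ contains a negative vector. Weak approximation gives $f\in e^\perp$ such that $d=-Q(f)$ is non-zero and is positive at all these places. Then (H1) holds over $F$. Passing to a subfield, we may assume that $F$ is countable.

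The norm-one group of $K[\theta]$ is infinite and has finite torsion, so it contains an element $t$ of infinite order. Each $t^N-1$ is invertible in the finite-dimensional $\QQ$-algebra $K[\theta]$. It is therefore a root of an integer polynomial with non-zero constant term, and this constant term lies in $J_N$. So (H2) holds.

Assume that the chromatic number over $F$ is finite, and take $\varphi$ and $\eps$ from Lemma~\ref{spec}. The group $U=\operatorname{Hom}_F(L,V\otimes_KF)$ is an $L$-module under $(zx)(y)=x(zy)$. Identifying $x$ with $(x(1),x(\theta))$, we have $V^2\subseteq U$. The function $x\mapsto\Av_t\varphi(x(t))$ is the Fourier transform of a $T$-invariant measure $\mu$ on $\widehat U$.

Put $x_0=(e,f)$, and let $x=gx_0$ with $g\in\SO(V)$. Then $x$ maps $T$ into the unit sphere, so $\widehat\mu(x)=-\eps$. The dual of $z\mapsto zx$ carries $\mu$ to a $T$-invariant measure on $\widehat M$ whose Fourier coefficient at $1$ is $-\eps$. Its ergodic components $\sigma$ with $\widehat\sigma(1)\le-\eps/2$ have total mass at least $\eps/2$. Each of them gives measure at least $1/2$ to $\{\psi(1)\ne1\}$. By Theorem~\ref{rigid}(i), each also gives measure at least $3/4$ to $\{\psi(m)=1\}$, for an integer $m$ independent of $g$. Hence
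\[\mu\{\psi:\psi(mgx_0)=1\text{ and }\psi(gx_0)\ne1\}\ge\eps/8\qquad\text{for all }g\in\SO(V).\]
Take $g=g_j$ from Lemma~\ref{escape}, and average. That lemma, applied with $H=V^2\cap\ker\psi$, and dominated convergence show that the left side tends to zero. This contradiction completes the proof.
\end{proof}

\end{document}
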